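\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{On the unit distance threshold of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a unit distance graph in $\R^d$ if its vertices can be placed at distinct points of $\R^d$ so that all edges have length one. Kokotkin and Raigorodskii studied the threshold for $G(n,c/n)$ to have this property and obtained upper bounds that grow exponentially with $d$. We prove that, for large fixed $d$, the transition takes place at
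\[
c=d\log d+\tfrac34\,d\log\log d+O(d).
\]
Hence, for large fixed $c$, the Euclidean dimension of $G(n,c/n)$ is $c/(\log c-\frac14\log\log c+O(1))$ with probability tending to one. We also lower the upper bound on the threshold from $14.797\ldots$ to $3.588\ldots$ in the plane, and from $55.272\ldots$ to $5.754\ldots$ in $\R^3$.
\end{abstract}

\section{Introduction}

A \emph{realization} of a graph in $\R^d$ assigns distinct points $x_v\in\R^d$ to its vertices so that $|x_u-x_v|=1$ for every edge $uv$. Non-adjacent vertices may also be at distance one. A graph with a realization is a \emph{unit distance graph} in $\R^d$. The least such $d$ is its \emph{Euclidean dimension}, introduced by Erd\H os, Harary and Tutte~\cite{EHT}.

Kokotkin and Raigorodskii~\cite{KR} considered the problem of locating the threshold for a random graph to be a unit distance graph in a fixed dimension. They proved that $G(n,c/n)$ typically has a realization in the plane if $c<1$ and typically has none if $c>14.797\ldots$. The corresponding upper bounds in dimensions $3$ to $8$ run from $55.272\ldots$ to $8675.785\ldots$; see~\cite{Kok}. These bounds come from colourings of $\R^d$, and so they grow exponentially with $d$. For related problems, including graphs of diameters, see~\cite{NR,Krot}.

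In the other direction, Lenz's configuration of orthogonal circles realizes every $\lfloor d/2\rfloor$-colourable graph in $\R^d$ (see~\cite{Erd,AK}). By a theorem of Achlioptas and Naor~\cite{AN}, the threshold is therefore at least $d\log d-O(d)$. Alon, Balla, Gishboliner, Mond and Mousset~\cite{ABGMM} showed that the dimension of $G(n,p)$ is $\Omega(n\log\frac1{1-p}/\log n)$. This has the right order for $n^{-0.99}\le p\le 1-1/n$, but it is trivial for $p=c/n$.

We find the first two terms of the threshold as a function of $d$. The second term shows that proper colourings do not give the best realizations. Each of Lenz's circles can hold disjoint paths with four vertices and three edges, and this produces the coefficient $3/4$.

Most of the work goes into showing that no configuration does better. We split a realization into pieces lying on spheres, and we count dimensions to bound the edges between spheres that are not entirely at unit distance. We then pass to a densest subconfiguration. Its entropy is bounded by a procedure that deletes dimensions at random, and the result is compared with a first moment inequality. Circles that are at unit distance from almost all other points need two further arguments.

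Several known ideas are used. The deletion procedure is a form of random contraction~\cite{KS}; see~\cite{CCZ} for polymatroids. Gupta, Harris, Lee and Li~\cite{GHLL} also run contraction in continuous time and count the smallest cuts separately. Our use of random bases follows Karger's tree packing argument~\cite{Kar}. Passing to a densest substructure is a step in the minrank bound of Golovnev, Regev and Weinstein~\cite{GRW}, and our dimension count is related to bounds on zero patterns~\cite{RBG,AK}.

\section{Main results}

Let $G=G(n,c/n)$. The parameters $c$ and $d$ are fixed, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$. Logarithms are natural.

\begin{thm}\label{thm:main}
There are absolute constants $C$ and $d_0$ such that, for every $d\ge d_0$:
\begin{itemize}
\item[(i)] If $c\le d(\log d+\frac34\log\log d-4)$, then a.a.s.\ $G$ is a unit distance graph in $\R^d$.
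\item[(ii)] If $c\ge d(\log d+\frac34\log\log d+C)$, then a.a.s.\ $G$ is not a unit distance graph in $\R^d$.
\end{itemize}
\end{thm}

Solving for $d$ gives the following.

\begin{cor}
For every sufficiently large $c$, the Euclidean dimension of $G$ is a.a.s.
\[
\frac{c}{\log c-\frac14\log\log c+O(1)}.
\]
\end{cor}

For comparison, twice the chromatic number is a.a.s.\ $c/(\log c-\log\log c+O(1))$ by~\cite{AN}.

In low dimensions we get an obstruction from the $(d+1)$-core, the largest subgraph of minimum degree at least $d+1$. Let $\pi_j(y)$ be the probability that a Poisson variable of mean $y$ is at least $j$. Let $y_d>0$ solve $y\pi_d(y)=2d\,\pi_{d+1}(y)$, and put $c_d^*=y_d/\pi_d(y_d)$. Then $c_2^*=3.588\ldots$ and $c_3^*=5.754\ldots$.

\begin{thm}\label{thm:low}
If $d\in\{2,3\}$ and $c>c_d^*$, then a.a.s.\ $G$ is not a unit distance graph in $\R^d$.
\end{thm}

We do not determine the term of order $d$ in Theorem~\ref{thm:main}, and we do not know whether Theorem~\ref{thm:low} is sharp.

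\subsection{Two properties of the random graph}

Except in Section~\ref{sec:count}, we assume that $d$ is large. Put $L=\log d$ and $\lambda=c/d$, and assume $\lambda\le2L$. Constants in $O(\cdot)$ are absolute, while those in $O_d(\cdot)$ may depend on all fixed parameters. The \emph{mass} of a set of vertices or edges is its size multiplied by $d/n$. Thus the whole vertex set has mass $d$.

\begin{lem}\label{lem:small}
A.a.s.\ every vertex set $S$ of mass at most $3$ spans at most $25L|S|$ edges.
\end{lem}
\begin{proof}
Put $x=sd/(3n)\le1$. The expected number of sets of size $s$ that fail is at most
\[
\Big(\frac{en}{s}\Big)^s\Big(\frac{ecs}{50Ln}\Big)^{25Ls}
\le\Big(\frac dx\Big(\frac xe\Big)^{25L}\Big)^s\le\Big(\frac x2\Big)^s.
\]
The sum over $1\le s\le 3n/d$ tends to zero.
\end{proof}

Let $\varphi(z)=z\log z-z+1$. For disjoint non-empty vertex sets $A_\alpha$ of masses $\mu_\alpha$, let $z_{\alpha\beta}$ be the number of adjacent ordered pairs in $A_\alpha\times A_\beta$ divided by $c|A_\alpha||A_\beta|/n$. The edges between two distinct sets then have mass $\lambda\mu_\alpha\mu_\beta z_{\alpha\beta}$.

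\begin{lem}\label{lem:entropy}
Fix $N_0$. A.a.s.\ every such family of at most $N_0$ sets satisfies
\[
\frac\lambda2\sum_{\alpha,\beta}\mu_\alpha\mu_\beta\varphi(z_{\alpha\beta})
\le\sum_\alpha\mu_\alpha\log\frac{ed}{\mu_\alpha}+1.
\]
\end{lem}
\begin{proof}
There are polynomially many choices of the sizes and edge counts. Fix one that violates the inequality, and let $M$ be the left side. By the Chernoff bound, a given family has these edge counts with probability at most $\exp(-Mn/d+O_d(1))$. There are at most $\prod_\alpha(en/|A_\alpha|)^{|A_\alpha|}$ families with these sizes. The product is $O_d(e^{-n/d})$.
\end{proof}

\section{Dimensions and spheres}

\subsection{Counting dimensions}\label{sec:count}

The degree of a complex affine algebraic set is the sum of the degrees of its irreducible components. We use B\'ezout's inequality $\deg(Y\cap Z)\le\deg Y\deg Z$, and its consequence that a subset of $\C^M$ defined by polynomials of degree at most $k$ has degree at most $k^M$ (see~\cite{Hei}).

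For $z\in(\C^d)^n$, the \emph{equation} of a pair $uv$ is $\sum_{l=1}^d(z_{u,l}-z_{v,l})^2=1$. For a set $P$ of pairs, let $P(z)$ consist of those whose equations hold at $z$. For a set $Y$ of points, let $P(Y)=\bigcap_{z\in Y}P(z)$.

\begin{lem}\label{lem:dim}
For all $c,d,A,\eps>0$ there is $\eta>0$ with the following property. For each $n$, fix at most $A^n$ pairs $(Z,P)$, where $Z\subseteq(\C^d)^n$ is algebraic of degree at most $A^n$. A.a.s., for each $(Z,P)$ and each $z\in Z$ with $|P(z)|\le\eta n^2$, at most $\dim Z+\eps n$ edges of $G$ lie in $P(z)$.
\end{lem}
\begin{proof}
Let $m=\lceil cn\rceil$ and let $e_1,\dots,e_m$ be independent uniform pairs. Couple them with $G$ so that a.a.s.\ they include all its edges.

Suppose that $z$ violates the conclusion, and let $J=\{j:e_j\in P(z)\}$. Start with a component $Y$ of $Z$ through $z$, and go through $J$ in order. If $e_j\in P(Y)$, put $j$ in a set $J'$. Otherwise impose the equation of $e_j$ on $Y$ and pass to a component through $z$. This lowers the dimension, so in the end $|J'|>\eps n$. At all times $|P(Y)|\le\eta n^2$.

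Now fix $J'\subseteq J\subseteq[m]$ in advance, with $|J'|>\eps n$, and follow all components of $Z$ together. For $j\in J\setminus J'$, impose the equation of $e_j$ and split into components. This at most doubles the total degree. For $j\in J'$, keep only those $Y$ with $e_j\in P(Y)$ and $|P(Y)|\le\eta n^2$. This multiplies the expected total degree by at most $3\eta$, because $e_j$ is independent of the earlier pairs. So some component survives with probability at most $A^n2^m(3\eta)^{\eps n}$. For small $\eta$ we can sum this over the at most $A^n3^m$ choices of $(Z,P),J,J'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $y>y_d$ be the largest root of $y=c\pi_d(y)$. The $(d+1)$-core a.a.s.\ has $(\pi_{d+1}(y)+o(1))n$ vertices and $(y\pi_d(y)/2+o(1))n$ edges~\cite{PSW,JL}. The truncated Poisson mean $y\pi_d(y)/\pi_{d+1}(y)$ is increasing. Hence, for some $\eps>0$, a.a.s.\ some set $S$ spans more than $d|S|+\eps n$ edges.

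Apply Lemma~\ref{lem:dim} with one pair $(Z,P)$ for each $S\subseteq[n]$, where $Z=\{z:z_v=0\text{ for }v\notin S\}$ and $P=\binom S2$. The unit distances among distinct points of $\R^3$ contain no $K_{3,3}$, so there are $o(n^2)$ of them. A realization would therefore contradict the lemma.
\end{proof}

\subsection{Splitting a realization into spheres}

Equip $\R^{d+2}$ with the form $\langle(x,s,t),(x',s',t')\rangle=2x\cdot x'+st'+ts'$. Orthogonality in $\R^{d+2}$ always refers to this form. Its signature is $(d+1,1)$, so no subspace of dimension two is orthogonal to itself. In particular, the \emph{radical} $W\cap W^\perp$ of any subspace $W$ has dimension at most one.

The \emph{lift} of $x\in\R^d$ is $\hat x=(x,1,\frac12-x\cdot x)$. We have $\langle\hat x,\hat y\rangle=1-|x-y|^2$, so unit distance becomes orthogonality. Also,
\begin{equation}\label{eq:line}
\langle w,w\rangle=1-2s(1-s)|x-y|^2\qquad\text{for }w=s\hat x+(1-s)\hat y.
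\end{equation}
Hence a subspace of dimension two contains at most two lifts. A subspace of dimension $t+2\ge3$ spanned by lifts corresponds to a $t$-dimensional sphere or affine subspace of $\R^d$.

\begin{lem}\label{lem:parts}
There is $N_0=N_0(c,d)$ such that a.a.s.\ the following holds for every realization $(x_v)$ of $G$. There are at most $N_0$ disjoint non-empty vertex sets $V_i$, of masses $\mu_i$, and subspaces $F_i$ of dimensions $t_i+2\ge3$ containing their lifts, such that:
\begin{itemize}
\item[(a)] $\sum_i\mu_i\ge d-1$.
\item[(b)] If $F_i\not\perp F_j$, then $\hat x_v\not\perp F_j$ for all $v\in V_i$.
\item[(c)] Call an edge between $V_i$ and $V_j$ \emph{oblique} if $F_i\not\perp F_j$, where $i=j$ is allowed. For every set $I$ of indices, the oblique edges inside $\bigcup_{i\in I}V_i$ have mass at most $\sum_{i\in I}t_i\mu_i+1/d$.
\end{itemize}
\end{lem}
\begin{proof}
We call the sets $V_i$ \emph{parts}. Let $0<\eta(N)\le1/(3dN^2)$ be chosen below. Start with one part $[n]$ and the subspace $\R^{d+2}$, and proceed in rounds. Consider a round that begins with $N$ parts. While a proper subspace of some $F_i$ contains the lifts of more than $\eta(N)n$ vertices of $V_i$, move those vertices to a new part with that subspace.

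Each move of a vertex lowers $\sum_i|V_i|\dim F_i$, which starts at $(d+2)n$. So the round creates at most $(d+2)/\eta(N)$ parts, and in one of the first $3d(d+2)$ rounds at most $n/(3d)$ vertices move. Take the $N$ parts present at the start of that round, without the vertices that move during it. Then $N$ is bounded independently of $n$, and a proper subspace of $F_i$ contains at most $\eta(N)n$ lifts from $V_i$.

Discard the at most $N^2\eta(N)n$ vertices that violate (b), and then all parts of size at most $\eta(N)n$. Now (a) and (b) hold. The lifts of each remaining part span $F_i$, and $\dim F_i\ge3$ because the points are distinct.

For (c), choose $t_i+2$ \emph{anchors} in each $V_i$, $i\in I$, whose lifts are a basis of $F_i$. Consider the points $z\in(\C^d)^n$ that vanish outside these parts and satisfy the following for each $i\in I$: the lifts of the anchors are independent, they span all lifts from $V_i$, and the first two anchors have non-zero squared distance. These points form a Zariski open subset of a set defined by polynomials of degree at most $2d+4$. Their closure $Z$ therefore has degree at most $(2d+4)^{dn}$.

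Given the anchors, every other lift from $V_i$ lies in an affine space of dimension $t_i+1$ and on the quadric $\langle w,w\rangle=1$. By~\eqref{eq:line}, the quadric does not contain that space. So $\dim Z\le\sum_{i\in I}t_i|V_i|+O_d(1)$.

Let $P$ consist of the pairs between parts $i,j\in I$ with $F_i\not\perp F_j$. There are at most $A^n$ possibilities for $(Z,P)$, where $A=A(N,d)$. By (b), the realization gives a point $z\in Z$ with $|P(z)|\le N\eta(N)n^2$. If $\eta(N)$ is small enough, Lemma~\ref{lem:dim} with $\eps=1/(2d^2)$ gives (c).
\end{proof}

\section{The case $c\le d(\log d+\frac34\log\log d-4)$}

This section contains the proof of Theorem~\ref{thm:main}(i). By monotonicity we may take $\lambda=L+\frac34\log L-4$. Call a vertex set \emph{good} if it induces disjoint paths with at most four vertices each. Put $k=\lfloor(1-L^{-2})d/2\rfloor$.

\begin{lem}\label{lem:second}
For large $n$, with probability at least $\exp(-3L^{-19}n)$, all but at most $4k$ vertices of $G$ can be partitioned into $k$ good sets.
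\end{lem}

We deduce the theorem by Frieze's concentration argument~\cite{Fri}. Let $Y$ be the least number of vertices left uncovered by $k$ good sets. Changing the edges at one vertex changes $Y$ by at most one, so $\PP(|Y-\E Y|\ge L^{-9}n)\le2\exp(-L^{-18}n/2)$. Together with Lemma~\ref{lem:second}, this gives $Y\le3L^{-9}n$ a.a.s.

Split the uncovered vertices into $O(dL^{-9})$ sets of mass at most $3$. By Lemma~\ref{lem:small}, each has chromatic number $O(L)$. So $G$ can be partitioned into $k+O(dL^{-8})\le\lfloor d/2\rfloor$ good sets.

Take $\lfloor d/2\rfloor$ circles of radius $1/\sqrt2$, centred at the origin and lying in mutually perpendicular planes. Points on different circles are at distance one. Give each good set its own circle, and place each path on consecutive corners of its own inscribed square. This is a realization.

\subsection{Proof of Lemma~\ref{lem:second}}

We use the second moment method and, as in~\cite{AN}, treat the classes one at a time. Put $p=c/n$, $N=4\lfloor n/(4k)\rfloor$ and $\Lambda=c/k$. Then $\Lambda=2L+O(\log L)$, $\Lambda/2\le Np\le\Lambda$, and
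\begin{equation}\label{eq:Lambda}
\Lambda/2\le\log k+\tfrac34\log\Lambda-3.
\end{equation}
A \emph{plan} is an ordered partition of $[kN]$ into $k$ classes of size $N$, together with $N/4$ disjoint four-vertex paths in each class. It \emph{fits} if $G$ induces exactly these paths on each class. Let $X$ count the plans that fit.

Fix a plan $\sigma$ and let $\sigma'$ be a uniform plan. Let $n_{ij}$ be the intersection sizes of their classes, and let $h$ count the edges of $\sigma$ inside classes of $\sigma'$. Both plans can fit only if $\sigma'$ contains these $h$ edges. In that case
\[
\frac{\PP(\sigma\text{ and }\sigma'\text{ fit})}{\PP(\sigma\text{ fits})^2}
\le p^{-h}(1-p)^{-\sum n_{ij}^2/2}
\le O_d(1)\,p^{-h}\exp\Big(\frac\Lambda{2N}\sum_{i,j}n_{ij}^2\Big).
\]
The paths in a class of $\sigma'$ can be generated by cutting a uniform ordering into blocks of four. They contain a given union of paths with $g$ edges with probability at most $2^g(N-g)!/N!\le(2e/N)^g$. Averaging over the paths therefore replaces $p^{-h}$ by at most $(11/\Lambda)^h$.

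At the cost of a polynomial factor, replace the partition of $\sigma'$ by independent uniform colours from $[k]$. The expectation then factorizes over the classes of $\sigma$:
\[
\frac{\E X^2}{(\E X)^2}\le n^{O_d(1)}\Psi^k,\qquad
\Psi=\E\Big[\exp\Big(\frac{\Lambda N}2\sum_jy_j^2\Big)\Big(\frac{11}\Lambda\Big)^h\Big].
\]
Here $y_j$ is the frequency of colour $j$ in one class of $\sigma$, and $h$ now counts the monochromatic edges in that class. There are polynomially many vectors $y$, so we bound the contribution of each. Put $\theta=L^{-20}$.

Suppose that $\max_jy_j\le0.9$. Let $b$ be the total frequency of the at most $1/\theta$ colours with $y_j\ge\theta$. Then $\sum y_j^2\le\theta+0.9b$, and $y$ has probability at most $\binom N{bN}(k\theta)^{-bN}$. By the binomial theorem, its contribution is at most
\[
e^{\Lambda\theta N/2}\big(1+e^{0.45\Lambda}/(k\theta)\big)^N\le\exp(2L^{-19}N).
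\]

Suppose instead that $\max_jy_j=1-z>0.9$. Then $\sum y_j^2\le1-1.8z$ and $h\ge(\frac34-2z)N$, and $y$ has probability at most $2^Nk^{-(1-z)N}$. The logarithm of its contribution, divided by $N$, is at most
\[
\Big(\frac\Lambda2-\log k-\frac34\log\frac\Lambda{11}+\log2\Big)
-z\Big(0.9\Lambda-\log k-2\log\frac\Lambda{11}\Big).
\]
This is negative by~\eqref{eq:Lambda}. The lemma follows from $\PP(X>0)\ge(\E X)^2/\E X^2$.\qed

\section{The case $c\ge d(\log d+\frac34\log\log d+C)$}

We turn to Theorem~\ref{thm:main}(ii). By monotonicity we may take $\lambda=L+\frac34\log L+C$, with $C>0$ and $d$ so large that $\lambda\le2L$. Suppose that $G$ has a realization. We may assume that it satisfies Lemmas~\ref{lem:small}, \ref{lem:entropy} and~\ref{lem:parts}, and that it has at most $n/d^2$ cycles of length four, since all of this holds a.a.s. We will deduce that $C=O(1)$, which proves the theorem. Fix parts as in Lemma~\ref{lem:parts}, and put
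\[
\kappa=\frac{\log L}{4L},\qquad\delta=L^{-1/4},\qquad\gamma=10^{-3}.
\]

\subsection{A densest arrangement}

An \emph{arrangement} consists of a non-zero subspace $W\subseteq\R^{d+2}$, a set $I$ of parts and, for each $i\in I$, a subspace $U_i\subseteq W$, a \emph{level} $\ell_i$ and one of the following two labels.
\begin{itemize}
\item A \emph{plain} part has $t_i=1$, $U_i\subseteq F_i$, $\ell_i\in\{1,2\}$ and $\dim U_i=\ell_i+1$. Its \emph{value} is $1-\kappa$ at level $1$, and $2$ at level $2$.
\item A \emph{loose} part has $\ell_i\in\{1,2,3\}$ and $b_i:=\dim U_i-\ell_i\ge\max\{1,t_i-1\}$. Its value is $\frac23\ell_i$. We do not require $U_i\subseteq F_i$.
\end{itemize}
Two parts \emph{conflict} if $U_i\not\perp U_j$. Every part conflicts with itself, since $\dim U_i\ge2$. A conflicting pair with $F_i\perp F_j$ is \emph{lost}. We require that each lost pair can be assigned to a loose member of the pair so that, for every loose $i$, the edges of the pairs assigned to $i$ have mass at most $\gamma Lb_i\mu_i$.

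The \emph{total value} is the sum of the values weighted by the masses $\mu_i$. The \emph{density} is the total value divided by $\dim W$. Only finitely many densities are possible. Fix an arrangement of maximum density $\rho$ and, subject to that, with $\sum_{i\in I}\dim U_i$ maximum.

One candidate has $W=\R^{d+2}$ and $U_i=F_i$ for all parts, where $i$ is plain of level $2$ if $t_i=1$, and loose of level $3$ otherwise. Hence
\begin{equation}\label{eq:rho}
\rho\ge2(d-1)/(d+2)\ge1.9.
\end{equation}

From now on all parts belong to $I$. Let $D=\dim W$ and let $R$ be the radical of $W$. For a subspace $X\subseteq W$, put $\rk X=\dim X-\dim(X\cap R)$. Let $r_j(X)$ be the rank of the form on $U_j\times X$, so that $r_j(X)\le\rk X$. For $r\ge1$ define
\[
\omega_j(r)=\begin{cases}
2/3&\text{if $j$ is loose},\\
1-\kappa&\text{if $j$ is plain of level $1$},\\
1+\kappa&\text{if $j$ is plain of level $2$ and $r=1$},\\
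1&\text{if $j$ is plain of level $2$ and $r\ge2$},
\end{cases}
\]
and put $\omega_j(0)=0$. Note that $\omega_j$ is non-increasing on $r\ge1$.

\begin{lem}\label{lem:max}
Let $X\subseteq W$ be a subspace.
\begin{itemize}
\item[(i)] With $r_j=r_j(X)$, we have $\sum_j\mu_j\min\{\omega_j(r_j)r_j,2\}\ge\rho\rk X$.
\item[(ii)] Suppose that $U_i\subseteq X$ and $g=\dim X-\dim U_i\ge1$. The edges from $V_i$ to parts $j$ with $U_j\perp U_i$ and $U_j\not\perp X$ have mass greater than $\gamma Lg\mu_i$.
\end{itemize}
\end{lem}
\begin{proof}
For (i), let $Y=W\cap X^\perp$, which has dimension $D-\rk X$. Replace $U_j$ by $U_j\cap Y$ and $\ell_j$ by $\ell_j-r_j$, and drop the parts whose level is no longer positive. The numbers $b_j$ are unchanged and no new pair is lost. We call the result the \emph{restriction} to $Y$. Its total value is at most $\rho\dim Y$, also when $Y=0$. So the total value has fallen by at least $\rho\rk X$, while the value of $j$ has fallen by at most $\min\{\omega_j(r_j)r_j,2\}$.

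If (ii) fails, replace $U_i$ by $X$ and assign the new lost pairs to $i$. If $i$ was loose, $b_i$ grows by $g$. If $i$ was plain, make it loose of level $\ell_i+1$, so that $b_i=g$. In both cases we get an arrangement, no value decreases, and $\sum\dim U_j$ increases. This is a contradiction.
\end{proof}

Taking $X=U_i+R$ in (ii) shows that $R\subseteq U_i$ for every $i$. Let $K_i$ be the total mass of the parts conflicting with $i$, and put
\[
a_i=\sum_j\mu_j\omega_j(r_j(U_i))\le(1+\kappa)K_i.
\]
Taking $X=U_i$ in (i) gives $a_i\ge\rho$ and $\rho\rk U_i\le2K_i$. Therefore
\begin{equation}\label{eq:basic}
a_i\ge\rho,\qquad K_i\ge2-O(\kappa),\qquad t_i\le3K_i,\qquad b_i\le2K_i\ \text{ for loose }i.
\end{equation}

Call a plain part of level $2$ \emph{light} if $K_i\le(2-2\delta)\rho$, and \emph{tight} if $K_i\le\rho+\delta^2$. The next two lemmas are proved in Section~\ref{sec:circles}.

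\begin{lem}\label{lem:tight}
Suppose that $\rho\le2.2$. The edges joining a tight part to a plain part that conflicts with it, possibly itself, have total mass at most
$(\frac34+O(\delta))\sum_{i\text{ tight}}\mu_i+1/d$.
\end{lem}

\begin{lem}\label{lem:light}
There is a random subspace $X$, with $R\subseteq X\subseteq W$ and $\rk X\le3$, such that $\PP(U_i\subseteq X)\ge D^{-1}L^{-O(1)}$ for every light part $i$.
\end{lem}

\subsection{Deleting dimensions at random}

Merge the parts with the same subspace and the same label into \emph{classes}, indexed by $\alpha,\beta$. A class inherits $U_\alpha$, $K_\alpha$ and $a_\alpha$ from its parts, and it is light if they are. With $\mu_\alpha$ and $z_{\alpha\beta}$ as in Lemma~\ref{lem:entropy}, put
\[
\Phi_\alpha=\lambda\sum_{\beta:\,U_\beta\perp U_\alpha}\mu_\beta\varphi(z_{\alpha\beta}).
\]

\begin{lem}\label{lem:code}
There is a probability distribution $q$ on subspaces of $W$ such that, for every class $\alpha$,
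\[
\log\frac{d}{D\,q(U_\alpha)}\le h_\alpha+\frac{\Phi_\alpha}2+O(K_\alpha).
\]
Here $h_\alpha\le a_\alpha L/\rho$ for all $\alpha$, and also $h_\alpha\le L+O(\log L)$ if $\alpha$ is light.
\end{lem}

\begin{proof}
We use the following procedure, in which \emph{applying} a part $j$ replaces $X$ by $X\cap U_j^\perp$.
\begin{itemize}
\item First phase: Start with $X=W$. For a time $\tau=(\log D)/\rho$, apply each part $j$ at rate $\mu_j\omega_j(r_j(X))$.
\item Second phase: With probability $1/2$, output $X$ and stop. Otherwise choose a part with $U_j\not\perp X$, with probability proportional to its mass, apply it, and repeat this phase. If there is no such part, output $X$.
\end{itemize}

Fix $\alpha$. As long as no part conflicting with $\alpha$ has been applied, $X$ contains $U_\alpha$. The conflicting parts then have total rate at most $a_\alpha$, because $\omega_j$ is non-increasing. So every event for the first phase has probability at least $e^{-a_\alpha\tau}$ times its probability in the chain where the conflicting parts are never applied.

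In that chain, applying $j$ lowers $\rk X$ by $r_j(X)$. By Lemma~\ref{lem:max}(i), the drift of $\rk X$ is at most $-\rho\rk X+2K_\alpha$. Its expectation at time $\tau$ is thus at most $De^{-\rho\tau}+2K_\alpha/\rho\le3K_\alpha$. By Markov's inequality, with probability at least $\frac12e^{-a_\alpha\tau}$ the first phase ends with
\begin{equation}\label{eq:near}
U_\alpha\subseteq X\quad\text{and}\quad\dim X-\dim U_\alpha\le6K_\alpha.
\end{equation}

We claim that, from any such $X$, the second phase outputs $U_\alpha$ with probability at least $\exp(-\Phi_\alpha/2-O(K_\alpha))$. Let $\Theta(s)$ be the sum of $\lambda\mu_\beta z_{\alpha\beta}$ over the classes with $U_\beta\perp U_\alpha$ and $z_{\alpha\beta}>e^{1+s}$. Since $z(\log z-1)_+\le\varphi(z)$, we have $\int_0^\infty\Theta(s)\,ds\le\Phi_\alpha$. For each integer $g\ge1$, let $s_g$ be the least $s\ge0$ with $\Theta(s)\le\gamma Lg/2$. Then
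\[
\sum_gs_g\le\int_0^\infty\frac{2\Theta(s)}{\gamma L}\,ds\le\frac{\Phi_\alpha}2.
\]
Suppose that $U_\alpha\subseteq X$ and $\dim X-\dim U_\alpha=g$. By Lemma~\ref{lem:max}(ii), the sum of $\lambda\mu_\beta z_{\alpha\beta}$ over the classes orthogonal to $U_\alpha$ but not to $X$ exceeds $\gamma Lg$. At least $\gamma Lg/2$ of this comes from classes with $z_{\alpha\beta}\le e^{1+s_g}$, so those classes have total mass at least $\gamma ge^{-s_g}/11$. The conflicting parts have mass $K_\alpha$. Hence, with probability at least
\[
\tfrac12e^{-s_g}\Big(1+\frac{11K_\alpha}{\gamma g}\Big)^{-1},
\]
the next step lowers $\dim X$ and keeps $U_\alpha\subseteq X$. Multiplying over $1\le g\le6K_\alpha$, and by $1/2$ for the final stop, proves the claim.

Let $q$ be the average of two laws: the output of the whole procedure, and the output of the second phase started from the subspace in Lemma~\ref{lem:light}. As $a_\alpha\ge\rho$ and $D\le d+2$, we have $a_\alpha\tau+\log(d/D)\le a_\alpha L/\rho+O(K_\alpha)$. So the first law gives the first bound on $h_\alpha$. The subspace in Lemma~\ref{lem:light} satisfies~\eqref{eq:near} whenever it contains $U_\alpha$, so the second law gives the second bound.
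\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Write $h_i=h_\alpha$ for the parts of a class $\alpha$, and put
\[
m=\sum_i\mu_i,\qquad K=\sum_i\mu_iK_i,\qquad K^*=\sum_{i\text{ loose}}\mu_iK_i.
\]
Values are at most $2$, so $K\ge m\ge\rho D/2\ge1$. At most two classes share a subspace, so $\sum_\alpha q(U_\alpha)\le2$. Jensen's inequality and Lemma~\ref{lem:code} give
\begin{align*}
\sum_\alpha\mu_\alpha\log\frac{ed}{\mu_\alpha}
&\le\sum_\alpha\mu_\alpha\log\frac1{q(U_\alpha)}+m\log\frac{2ed}m\\
&\le\sum_i\mu_ih_i+\frac12\sum_\alpha\mu_\alpha\Phi_\alpha+O(K).
\end{align*}
Insert this in Lemma~\ref{lem:entropy}, applied to the classes. The non-conflicting pairs cancel, leaving
\begin{equation}\label{eq:conf}
\frac\lambda2\sum_{U_\alpha\not\perp U_\beta}\mu_\alpha\mu_\beta\varphi(z_{\alpha\beta})\le\sum_i\mu_ih_i+O(K).
\end{equation}

An edge between conflicting parts is oblique or belongs to a lost pair. By Lemma~\ref{lem:parts}(c) and~\eqref{eq:basic}, the oblique edges have mass $O(K)$, and the edges of lost pairs have mass at most $2\gamma LK^*$. Let $M$ be the mass of the edges between conflicting plain parts, including edges within a part. All of these are oblique.

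For every $f$ we have $\varphi(z)\ge1-e^{-f}-fz$. Use $f=\log L$ if both classes are plain, and $f=5$ otherwise. The sum of $\mu_\alpha\mu_\beta$ over the conflicting pairs of the second kind is at most $2K^*$. Since $2e^{-5}+10\gamma<1/40$, inequality~\eqref{eq:conf} gives
\begin{equation}\label{eq:master}
\frac{\lambda K}2\le\sum_i\mu_ih_i+M\log L+\frac{LK^*}{40}+O(K).
\end{equation}
Using $h_i\le(1+\kappa)K_iL/\rho$, $M=O(K)$ and $\lambda\ge L$, we first deduce that $\rho\le2.2$.

Call a part \emph{intermediate} if it is light but not tight. Let $K_i^*$ be the mass of the loose parts conflicting with $i$, so that $\sum_i\mu_iK_i^*=K^*$. An intermediate part satisfies
\[
a_i\ge(1-\kappa)K_i-K_i^*/3\ge\rho+\delta^2-O(\kappa)-K_i^*/3.
\]
Average the two bounds on $h_i$ and use $\delta^2L=\sqrt L$. For intermediate $i$ this gives
\begin{equation}\label{eq:mid}
h_i\le\frac{a_iL}\rho-\frac{(a_i-\rho)L}{2\rho}+O(\log L)\le\frac{a_iL}\rho+\frac{LK_i^*}{11}-\log L.
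\end{equation}

Let $I_1$ and $I_2$ be the sets of plain parts of levels $1$ and $2$. Let $K_i'$ be the mass of the parts $j$ with $r_j(U_i)=1$. Since $r_j(U_i)=r_i(U_j)$,
\begin{equation}\label{eq:sum}
\sum_i\mu_ia_i=K-\frac{K^*}3-\kappa\sum_{i\in I_1}\mu_iK_i+\kappa\sum_{i\in I_2}\mu_iK_i'.
\end{equation}
By~\eqref{eq:rho} we have $L/\rho\le L/2+O(1)$. Substitute~\eqref{eq:mid} and~\eqref{eq:sum} in~\eqref{eq:master}. The terms in $LK^*$ can be dropped, as $\frac1{40}+\frac1{11}<\frac16$. We obtain
\begin{equation}\label{eq:final}
\frac{CK}2+\log L\sum_{i\in I_1\cup I_2}\mu_i\sigma_i\le M\log L+O(K),
\end{equation}
where $\sigma_i=K_i/2$ on $I_1$, and $\sigma_i=(3K_i-K_i')/8+\mathbf 1_{\{i\text{ intermediate}\}}$ on $I_2$.

Every plain part that is not tight has $\sigma_i\ge1-O(\delta)$. On $I_1$ this follows from~\eqref{eq:basic}. For intermediate parts it is immediate. For the others, $\sigma_i\ge K_i/4>(1-\delta)\rho/2$.

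If $i$ is tight, Lemma~\ref{lem:max}(i) with $X=U_i$ gives $2K_i-(1-\kappa)K_i'\ge2\rho$. Thus $K_i'=O(\delta^2)$ and $\sigma_i\ge\frac34-O(\delta)$.

On the other hand, Lemma~\ref{lem:parts}(c) for the plain parts that are not tight, together with Lemma~\ref{lem:tight}, gives
\[
M\le\sum_{i\text{ plain, not tight}}\mu_i+\Big(\frac34+O(\delta)\Big)\sum_{i\text{ tight}}\mu_i+\frac2d.
\]
So~\eqref{eq:final} yields $CK/2\le O(\delta m\log L)+O(K)=O(K)$. Hence $C=O(1)$, as required.\qed

\section{Circles with few conflicts}\label{sec:circles}

\subsection{Proof of Lemma~\ref{lem:tight}}

Let $i$ be tight and put $F=U_i=F_i$. Let $Q$ be the set of plain parts with subspace $F$; they are all tight. We first show that $Q$ accounts for nearly all of $K_i$.

From $\rho\rk F\le2K_i\le2\rho+2\delta^2$ we get $\rk F=2$. So $R$ is a line, and it is the radical of $F$. Consider the restriction to $Y=W\cap F^\perp$, which has dimension $D-2$. The total value falls by at least $2\rho$ and by at most $2K_i\le2\rho+2\delta^2$. A part loses value $2$ if it is plain of level $2$ with $r_j(F)=2$. Every other part conflicting with $i$ loses at most $4/3$, so these other parts have total mass at most $3\delta^2$.

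Let $J$ be the set of plain parts of level $2$ with $r_j(F)=2$ and $U_j\ne F$. Its mass $\mu(J)$ is at most $3$. By Lemma~\ref{lem:small}, every non-empty subfamily of $J$ contains a part $j$ whose edges to the rest of the subfamily have mass at most $50L\mu_j$. So we can order $J$ with this bound on the edges from each part to earlier parts.

Distribute the parts, in order, among $50/\gamma$ groups, putting each in the group to which it has the fewest edges. The edges from $j$ to earlier members of its group then have mass at most $\gamma L\mu_j$. Let $J'$ be the group of largest mass.

The restriction drops all parts of $J$. Put each $j\in J'$ back as a loose part of level $1$, with subspace
\[
U_j'=(U_j+F)\cap F^\perp.
\]
This has dimension at least $4-2=2$, so $b_j\ge1$. If $j$ now conflicts with a part $l$ of the restriction, then $U_j\not\perp U_l$. So any lost pair of this kind was already lost, and it was assigned to $l$. Assign each lost pair inside $J'$ to its later member. We have built an arrangement in $Y$ of total value at least $\rho(D-2)-2\delta^2+\frac23\mu(J')$. By maximality, $\mu(J')\le3\delta^2$. Therefore
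\[
K_i-\mu(Q)=O(\delta^2)\quad\text{and}\quad\mu(Q)\ge1.
\]

Now we count edges. Let $v$ belong to a plain part that conflicts with $i$. By Lemma~\ref{lem:parts}(b), the subspace $F\cap\hat x_v^\perp$ has dimension two, so $v$ has at most two neighbours in $Q$. The edges from $Q$ to conflicting plain parts outside $Q$ thus have mass $O(\delta^2)\mu(Q)$.

Let $uv$ be an edge inside $Q$. The two-dimensional subspaces $R+\R\hat x_u$ and $R+\R\hat x_v$ are orthogonal complements of each other in $F$. So the lifts of the component of $uv$ inside $Q$ lie in these two subspaces, and the component has at most four vertices. Unless it is a $4$-cycle, it has at most $3/4$ as many edges as vertices. Summing over the distinct sets $Q$, and allowing one more edge for each $4$-cycle, proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:light}}

We work in $V=W/R$, where the form is non-degenerate, and write $U_j$ for $U_j/R$. Give part $j$ the weight $\nu_j=(1+\kappa)\mu_j/\rho$. By Lemma~\ref{lem:max}(i),
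\begin{equation}\label{eq:nu}
\dim X\le\sum_j\nu_j\min\{r_j(X),2\}\qquad\text{for every subspace }X\subseteq V.
\end{equation}
Call a non-zero vector $x$ \emph{light} if $\nu\{j:x\not\perp U_j\}\le2-\delta$. If $i$ is a light part, then $\dim U_i\ge2$, and the parts conflicting with $i$ have weight at most $(1+\kappa)(2-2\delta)\le2-\delta$. In particular, every non-zero vector of $U_i$ is light.

For a basis $B$ of $V$, put $\supp x=\{u\in B:\langle x,u\rangle\ne0\}$. This is the support of $x$ in the dual basis. The support of a subspace is the union of the supports of its vectors.

\begin{lem}\label{lem:graph}
There is an integer $h=L^{O(1)}$ with the following property. Let $\Gamma$ be a graph with $V(\Gamma)\subseteq B$. Suppose that each edge $e$ has a light vector $x_e$ with $\supp x_e\cap V(\Gamma)=e$. Suppose also that, for every $S\subseteq V(\Gamma)$, the vectors of the edges inside $S$ span a space of dimension at most $2|S|$. Then $\Gamma$ has at most $h|V(\Gamma)|$ edges.
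\end{lem}

\begin{proof}
Put $\zeta=\delta/300$ and $k=\lceil\zeta^{-3}\rceil$. Pyber~\cite{Pyb} proved that a graph on $N$ vertices with no $k$-regular subgraph has $O(k^2N\log N)$ edges. Our hypotheses pass to subgraphs, and $|B|\le d+2$. So it suffices to reach a contradiction when $\Gamma$ is $k$-regular on $N$ vertices.

Let $C_j=\{e:x_e\not\perp U_j\}$, and call $j$ \emph{large} if $|C_j|>k/\zeta$. For a vertex $u$, let $Z_u$ be the set of $j$ such that $C_j$ contains at least $\zeta k$ edges at $u$. Since all $x_e$ are light, double counting gives
\[
\nu\{j:j\text{ large}\}\le\zeta N\quad\text{and}\quad\nu(Z_u)\le2/\zeta.
\]
Call an edge $uv$ \emph{bad} if it lies in $C_j$ for some $j\notin Z_u\cup Z_v$ that is not large.

We first bound the number of bad edges. Put each vertex in a set $S$ independently with probability $p=\zeta^2$, and let $t=7\zeta^3k$. Call an edge of $\Gamma[S]$ \emph{weak} if it lies in some $C_j$ that has at most $t$ edges inside $S$. Deleting the edges of such a $C_j$, if any of them remain, lowers the dimension spanned by the vectors of the remaining edges of $\Gamma[S]$. Hence there are at most $2t|S|$ weak edges.

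Let $uv$ be bad because of $j$, and condition on $u,v\in S$. The expected number of other edges of $C_j$ inside $S$ is at most $2\zeta kp+kp^2/\zeta=3\zeta^3k$. So $uv$ is weak with conditional probability at least $1/2$. Taking expectations, the number of bad edges is at most $4tN/p=28\zeta kN$.

Next we choose a random forest of stars. Make each vertex a centre independently with probability $\zeta^2$. Each other vertex that is adjacent to a centre chooses one such edge uniformly. A given vertex chooses an edge with probability $\xi=(1-\zeta^2)(1-(1-\zeta^2)^k)\ge1/2$, and it chooses each particular edge with probability $\xi/k$. The vectors of the chosen edges are independent, because each leaf lies in the support of exactly one of them. Let $X$ be their span, so that $\E\dim X=\xi N$.

For $u\in e$, let $\nu(e,u)$ be the weight of the parts $j\notin Z_u$ that are not large and have $e\in C_j$. Apply~\eqref{eq:nu} to $X$. Bound the minimum by $2$ if $j$ is large or lies in $Z_u$ for a centre $u$. Otherwise bound it by the number of chosen edges in $C_j$. Taking expectations,
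\[
\xi N\le2\zeta N+4\zeta N+\frac\xi k\sum_{e=uv}\big(\nu(e,u)+\nu(e,v)\big).
\]
A summand is at most $4$. If $e$ is not bad, no part is counted twice, so the summand is at most $2-\delta$. Thus $\xi\le6\zeta+\xi(1-\delta/2+112\zeta)$. This gives $\delta/2\le124\zeta$, contrary to the choice of $\zeta$.
\end{proof}

We now count the small supports. For a basis $B$, let $\mathcal T(B)$ be the family of those sets $\supp U_i$, with $i$ light, that have at most three elements. We claim that
\begin{equation}\label{eq:T}
|\mathcal T(B)|=O(h^2D).
\end{equation}
Each $T\in\mathcal T(B)$ has two or three elements, and it is the support of a light vector, namely a generic vector of $U_i$. Let $H$ be the graph on $B$ whose edges are the two-element supports of light vectors. Lemma~\ref{lem:graph} applies to every subgraph of $H$. So $H$ has at most $hD$ edges, and it has an orientation with out-degrees at most $2h$.

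Every triple $T=\supp U_i$ contains an edge of $H$. Indeed, by elimination $U_i$ contains two independent vectors with supports of size at most two. Either one of them or their sum has support of size exactly two.

Number the arcs leaving each vertex of $H$, and take the number that serves the most triples. This gives a partial function $f$ on $B$ such that at least a fraction $1/(2h)$ of the triples have the form $\{u,f(u),v\}$. By a random choice, there is $B'\subseteq B$ such that at least one eighth of these have $u,v\in B'$ and $f(u)\notin B'$.

The corresponding pairs $uv$ form a graph on $B'$, and each pair comes from at most two triples. Give each pair a light vector whose support is one of its triples. The vectors of the edges inside a set $S$ are supported on $S\cup f(S)$, so Lemma~\ref{lem:graph} applies. Hence there are at most $32h^2D$ triples, which proves~\eqref{eq:T}.

It remains to choose the basis. Given costs $w_j\ge0$, go through the parts in order of increasing cost, each time extending an independent set by as many vectors of $U_j$ as possible. By~\eqref{eq:nu} the spaces $U_j$ span $V$, so this produces a basis. The number of vectors taken from parts with $w_j>s$ is the dimension of $\bigcap_{w_j\le s}U_j^\perp$. By~\eqref{eq:nu}, this is at most $2\nu\{j:w_j>s\}$. Integrating over $s$, the basis has total cost at most $2\sum_jw_j\nu_j$.

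As the costs were arbitrary, the minimax theorem gives a random basis $B$ that takes, on average, at most $2\nu_j$ vectors from each part $j$. For a light part $i$, only vectors taken from conflicting parts can lie in $\supp U_i$. So $\E|\supp U_i|\le4-2\delta$, and $|\supp U_i|\le3$ with probability at least $\delta/2$.

Choose $T$ uniformly from $\mathcal T(B)$, with $T=\varnothing$ if this family is empty. Let $X$ be the preimage in $W$ of the space of vectors supported on $T$. Then $\rk X\le3$. By~\eqref{eq:T}, every light part satisfies $\PP(U_i\subseteq X)=\Omega(\delta/(h^2D))$. This proves Lemma~\ref{lem:light}.\qed

\end{document}
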